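\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{propo}[thm]{PROPOSITION}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\def\rn{{\mathbb{R}^n}}
\def\eps{\varepsilon}

\title{Proportionality of components for noncooperative elliptic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Montaru, Sirakov and Souplet on the proportionality of the components of positive entire solutions of noncooperative elliptic systems. Both parts of the theorem, with their endpoint exponents, follow from a single test function estimate. The proof also shows that the boundedness assumptions in the original statement can be dropped.
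\end{abstract}

\section{Introduction}

The subject of this note is the classification of positive classical solutions of
\begin{equation}\label{syst}
\left\{\ \begin{aligned}
-\Delta u&=f(u,v):=u^rv^p[av^q-cu^q],\\
-\Delta v&=g(u,v):=v^ru^p[bu^q-dv^q]
\end{aligned}\right.
\qquad\mbox{in }\rn,\quad n\ge1.
\end{equation}
This family includes Lotka-Volterra systems, cubic Schr\"odinger systems and models of chemical reactions. In general it is neither cooperative nor variational. Throughout, we write $\sigma=p+q+r$ and assume
\begin{equation}\label{hyp}
a,b>0,\quad c,d\ge0,\quad ab\ge cd,\qquad p,r\ge0,\quad q>0,\quad r\le p+q.
\end{equation}
The central result of Montaru, Sirakov and Souplet \cite[Theorem 2.1]{MSS} gives two conditions, one on $r$ and one on $p$, each of which forces $u/v$ to be constant, however large $\sigma$ is. The constant is determined by the following elementary fact, proved in the appendix.

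\begin{propo}\label{propK}
Assume \eqref{hyp}. There is exactly one $K>0$ such that $f(K,1)=Kg(K,1)$. It satisfies $a-cK^q\ge0$ and $bK^q-d\ge0$, with strict inequalities if $ab>cd$.
\end{propo}

\subsection{A model case}

The method is already visible on the system
$$-\Delta u=u^2v^3,\qquad -\Delta v=v^2u^3.$$
Where $w=v-u$ is positive, we have $\Delta w\ge0$ and $-\Delta u\ge u^2w^3$. Let $\eta$ be a standard cut-off function for the ball $B_R$. Testing the first equation with $w_+^3\eta^4$, one finds that $h=uw_+^3$ satisfies
$$\int h^2\eta^4\le CR^{-2}\int_{B_{2R}\setminus B_R}h\,\eta^2.$$
This is the estimate one would obtain from the scalar inequality $-\Delta h\ge h^2$. For $n\le4$ it implies $h\equiv0$, that is, $v\le u$. By symmetry, $u\equiv v$.

\subsection{Earlier work and an overview of the method}

The reduction of a system to a scalar equation through the identity $u\equiv Kv$ was used in \cite{Lou,DLS}, and later in \cite{QS,Damb,Fa}. For \eqref{syst}, the proof in \cite{MSS} shows that $Z=\min(u,Kv)$ is superharmonic, that $W=|u-Kv|$ is subharmonic, and that under suitable assumptions
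$$-\Delta Z\ge CW^\mu Z^r,\qquad \Delta W\ge CZ^pW^\nu$$
with $\mu,\nu\ge1$. Each inequality then needs its own Liouville theorem. The first uses a quantitative strong maximum principle and comparison with the fundamental solution, following \cite{AS}, with an extra argument at the endpoint exponent. The second is a weighted Keller-Osserman theorem going back to \cite{Lin}, proved by means of mollification, spherical means and blow-up barriers.

Montaru and Sirakov \cite{MS} extended the theorem to fully nonlinear operators, keeping its boundedness assumptions, and shortened some of the proofs of \cite{MSS}. They rely on the maximum principle and its consequences in regularity theory. A more recent result of Quittner and Souplet \cite[Section 2.2]{QS2} treats bounded solutions of certain systems without scale invariance, but does not allow a degenerate common factor such as $u^pv^p$.

We retain from \cite{MSS} the observation that the smaller component is superharmonic and the difference is subharmonic. What we add is that these two facts can be used in one inequality. Normalize $K=1$ and set $w=v-\lambda u$, with $\lambda>1$. On the set $\{w>0\}$ the ratio $u/v$ stays away from $1$, and we obtain, for some $\delta>0$,
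\begin{equation}\label{idea}
\frac{\Delta w}{w}-\frac{\Delta u}{u}\ \ge\ \delta\,v^{\sigma-1}\Bigl[a\Bigl(\frac uv\Bigr)^{r-1}+d\Bigl(\frac uv\Bigr)^{p}\Bigr].
\end{equation}
The two conditions in \cite{MSS} just say that one of the powers of $u/v$ present here has exponent at most $2/(n-2)_+$. We then test as in the model case. The test function carries a power of $w$, so no separate estimate of the size of $w$, and no lower bound for $u$, is needed.

The tools are classical. Rescaled test functions and the treatment of the critical exponent are as in Mitidieri and Pohozaev \cite{MP}. The left-hand side of \eqref{idea} is familiar from comparison arguments of Sturm-Picone type; see for instance \cite{BO}. Since we integrate by parts, our proof does not cover the operators of \cite{MS}.

\section{Main results}

Fractions with denominator $(n-2)_+$ are understood to be $+\infty$ when $n\le2$.

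\begin{thm}\label{main}
Assume \eqref{hyp}, and let $K$ be given by Proposition~\ref{propK}. Suppose that one of the following holds:
$$\mbox{(i)}\quad r\le\frac{n}{(n-2)_+};\qquad\qquad
\mbox{(ii)}\quad p\le\frac{2}{(n-2)_+}\ \mbox{ and }\ c,d>0.$$
Then every positive classical solution of \eqref{syst} satisfies $u\equiv Kv$.
\end{thm}

This contains \cite[Theorem 2.1]{MSS}. There it is assumed that $q\ge|p-r|$, which implies $r\le p+q$. It is also assumed that $(u,v)$ is bounded if $p+q<1$ in case (i), and if $q+r\le1$ in case (ii). The constant of \cite{MSS} is defined by the property $(f-Kg)(u-Kv)\le0$ for all $u,v$. By continuity this gives $f(K,1)=Kg(K,1)$, so it coincides with ours.

As a consequence, the Liouville theorem \cite[Theorem 2.2]{MSS} holds for unbounded solutions without additional restrictions on the exponents.

\begin{cor}\label{liouv}
Assume \eqref{hyp}, $ab>cd$ and $\sigma<(n+2)/(n-2)_+$. Then \eqref{syst} has no positive classical solution.
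\end{cor}

Section 3 contains the test function estimate, and Section 4 derives the two results from it. The proof of Theorem~\ref{main} uses no result from the papers quoted above.

\section{A preliminary result. A Liouville theorem for a pair of functions}

\begin{lem}\label{pair}
Let $0<\alpha<\beta$, $(n-2)\alpha\le2$ and $\kappa>0$. Let $u,w\in C^2(\rn)$, with $u>0$, satisfy
\begin{equation}\label{pairineq}
\Delta w\ge0\quad\mbox{and}\quad\frac{\Delta w}{w}-\frac{\Delta u}{u}\ge\kappa\,u^\alpha w^\beta\qquad\mbox{on the set }\{w>0\}.
\end{equation}
Then $w\le0$ in $\rn$.
\end{lem}

\begin{proof}[\underline{Proof}]
Set $m=\beta/\alpha>1$ and $k=2+2/\alpha\ge n$. Fix $\eta_1\in C_c^\infty(B_2)$ with $0\le\eta_1\le1$ and $\eta_1=1$ on $B_1$. For $R\ge1$, let
$$\eta(x)=\eta_1(x/R),\qquad A_R=B_{2R}\setminus B_R,\qquad \psi=w_+^m\eta^k,\qquad h=uw_+^m.$$
Constants $C$ do not depend on $R$. On the bounded open set $\Omega=\{\psi>0\}$,
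\begin{align*}
\frac{\Delta\psi}{\psi}
&=m\frac{\Delta w}{w}+m(m-1)\frac{|\nabla w|^2}{w^2}+2mk\frac{\nabla w\cdot\nabla\eta}{w\eta}
+k(k-1)\frac{|\nabla\eta|^2}{\eta^2}+k\frac{\Delta\eta}{\eta}\\
&\ge\frac{\Delta w}{w}-\frac{C}{R^2\eta^2}\,\chi_{A_R}.
\end{align*}
Here we used $\Delta w\ge0$, $m>1$, and Young's inequality to absorb the mixed term. Subtracting $\Delta u/u$, multiplying by $u\psi=h\eta^k$ and noting that $u^\alpha w^\beta=h^\alpha$, we get
\begin{equation}\label{pointwise}
u\Delta\psi-\psi\Delta u\ \ge\ F:=\kappa\,h^{1+\alpha}\eta^k-CR^{-2}h\,\eta^{k-2}\chi_{A_R}\qquad\mbox{in }\Omega.
\end{equation}
The function $F$ is bounded and vanishes outside $\Omega$.

Integration by parts now gives $\int F\le0$. To justify this near $\partial\Omega$, we use the usual convex truncation. Take a convex $\theta\in C^2(\mathbb R)$ with $\theta(y)=0$ for $y\le1$ and $\theta(y)=y-2$ for $y\ge3$. Then $\psi_\eps=\eps\theta(\psi/\eps)\in C_c^2(\Omega)$ and $\Delta\psi_\eps\ge\theta'(\psi/\eps)\Delta\psi$, with $0\le\theta'\le1$. By \eqref{pointwise},
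$$\int_\Omega\psi_\eps\Delta u=\int_\Omega u\Delta\psi_\eps\ge\int_\Omega\theta'(\psi/\eps)\,(\psi\Delta u+F),$$
and $\int F\le0$ follows by dominated convergence as $\eps\to0$.

Since $(k-2)(1+\alpha)=k$ and $\alpha/(1+\alpha)=2/k$, H\"older's inequality yields
\begin{equation}\label{holder}
\int_\rn h^{1+\alpha}\eta^k\le CR^{-2}\int_{A_R}h\,\eta^{k-2}
\le CR^{\frac{2n}{k}-2}\Bigl(\int_{A_R}h^{1+\alpha}\eta^k\Bigr)^{\frac1{1+\alpha}}.
\end{equation}
As $k\ge n$, the left-hand side is bounded independently of $R$, so $h\in L^{1+\alpha}(\rn)$. But then the right-hand side of \eqref{holder} tends to $0$ as $R\to\infty$. Hence $h\equiv0$.
\end{proof}

\begin{rmq}
For $w\equiv1$, Lemma~\ref{pair} is the classical nonexistence theorem for $-\Delta u\ge\kappa u^{1+\alpha}$. In particular the condition $(n-2)\alpha\le2$ is sharp, as the function $u=(1+|x|^2)^{-1/\alpha}$ shows.
\end{rmq}

\section{Proofs of the classification and Liouville theorems}

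\subsection{Proof of Theorem \ref{main}}

Let $(u,v)$ be a positive classical solution. The pair $(u/K,v)$ solves \eqref{syst} with $(a,b,c,d)$ replaced by $(aK^{r-1},bK^{p+q},cK^{q+r-1},dK^p)$, and the hypotheses are preserved. By Proposition~\ref{propK} we may therefore assume $K=1$, so that
\begin{equation}\label{norm}
a-c=b-d=:e\ge0.
\end{equation}

We record two consequences of \eqref{hyp} and \eqref{norm}. The second is needed only for unbounded solutions when $\sigma\le1$.

\begin{lem}\label{signs}
At every point where $t:=u/v<1$, we have
$$-\Delta u\ge a\,v^\sigma t^r(1-t^q),\qquad \Delta(v-u)\ge d\,v^\sigma t^p(1-t^q).$$
\end{lem}

\begin{lem}\label{bdd}
If $r<1$, then $v-u$ is bounded above in $\rn$.
\end{lem}

\begin{proof}[\underline{Proof of Lemma \ref{signs}}]
We have $-\Delta u=v^\sigma t^r(a-ct^q)$ and $c\le a$. Moreover, by \eqref{norm},
$$\Delta(v-u)=f-g=v^\sigma\bigl[e\,(t^r-t^{p+q})+(ct^r+dt^p)(1-t^q)\bigr],$$
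and $t^r\ge t^{p+q}$ because $r\le p+q$.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{bdd}}]
We use a concave mean of the two components (the geometric mean serves a different purpose in \cite[Section 6]{MSS}). Let $\gamma=1-r\in(0,1]$ and $S=(bu^\gamma+av^\gamma)^{1/\gamma}$. Since $S$ is a concave function of $(u,v)\in(0,\infty)^2$, and $c\le a$, $d\le b$,
$$-\Delta S\ge S^r\bigl(bu^{-r}f+av^{-r}g\bigr)\ge ab\,S^r(v^p-u^p)(v^q-u^q)\ge0.$$
The continuous function $W=(v-u)_+$ is subharmonic where it is positive, by Lemma~\ref{signs}, hence in all of $\rn$. Also $W\le v\le CS$. For $x\in\rn$ and $R>|x|$, the mean value inequalities give
\[
W(x)\le\frac1{|B_R|}\int_{B_R(x)}W\le\frac C{|B_R|}\int_{B_{2R}}S\le2^nC\,S(0).\qedhere
\]
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main}}]
The assumptions are invariant under the exchange of $(u,a,c)$ and $(v,b,d)$, so it suffices to prove $v\le u$. For this we fix an arbitrary $\lambda>1$ and show that $w=v-\lambda u\le0$.

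Put $s=r$ in case (i), and $s=\min(r,p+1)$ in case (ii). In both cases,
\begin{equation}\label{s}
(n-2)(s-1)\le2\qquad\mbox{and}\qquad 2s\le2r\le\sigma.
\end{equation}
On the set $\{w>0\}$ we have $w<v$ and $t=u/v<1/\lambda$, hence $1-t^q\ge\delta:=1-\lambda^{-q}>0$. There, Lemma~\ref{signs} gives
$$\Delta w=\Delta(v-u)-(\lambda-1)\Delta u\ge\delta d\,v^\sigma t^p\ge0$$
and, for some $\kappa>0$,
\begin{equation}\label{key}
\frac{\Delta w}{w}-\frac{\Delta u}{u}\ge\delta\,v^{\sigma-1}\bigl(dt^p+at^{r-1}\bigr)\ge\kappa\,v^{\sigma-1}t^{s-1}.
\end{equation}

{\it Case 1: $s>1$.} Then $v^{\sigma-1}t^{s-1}=u^{s-1}v^{\sigma-s}\ge u^{s-1}w^{\sigma-s}$. By \eqref{s}, Lemma~\ref{pair} applies with $\alpha=s-1$ and $\beta=\sigma-s\ge s>\alpha$. Thus $w\le0$.

\smallskip
{\it Case 2: $s\le1$.} Then $t^{s-1}\ge1$, and there are $\tau,\kappa'>0$ such that
$$v^{\sigma-1}\ge\kappa'v^\tau\qquad\mbox{on }\{w>0\}.$$
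Indeed, if $\sigma>1$ we take $\tau=\sigma-1$. If $\sigma\le1$, then $r\le1/2$. Since $(1-1/\lambda)v\le v-u$ on $\{w>0\}$, Lemma~\ref{bdd} shows that $v$ is bounded on this set, and we take $\tau=1$.

Let $\alpha=\min(\tau/3,1/n)$ and $\beta=\tau-\alpha>\alpha$. Since $v^\tau\ge u^\alpha w^\beta$ on $\{w>0\}$, inequality \eqref{key} and Lemma~\ref{pair} again give $w\le0$.
\end{proof}

\subsection{Proof of Corollary \ref{liouv}}

We argue as in \cite{MSS}. If $n\ge3$, then $r\le\sigma/2<n/(n-2)$, so condition (i) holds in every dimension. A positive solution would thus satisfy $u\equiv Kv$, and
$$-\Delta v=c_1v^\sigma\quad\mbox{in }\rn,\qquad c_1=K^p(bK^q-d)>0.$$
This equation has no positive classical solution when $0<\sigma<(n+2)/(n-2)_+$. For $n\le2$ this holds because positive superharmonic functions are constant. For $n\ge3$, see \cite{GS} if $\sigma>1$, and for instance \cite{AS} if $\sigma\le1$. \qed

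\section{Appendix. Proof of Proposition \ref{propK}}

After division by $K^r$, the equation $f(K,1)=Kg(K,1)$ reads
\begin{equation}\label{eqK}
a-cK^q=K^{\ell}\,(b-dK^{-q}),\qquad \ell=1+p+q-r\ge1.
\end{equation}
The left-hand side is the larger one for small $K>0$ and the smaller one for large $K$, so a root exists. The two sides cannot both be negative, since $a<cK^q$ and $b<dK^{-q}$ would give $ab<cd$. Every root therefore lies in the interval on which both sides are nonnegative. On that interval the left-hand side is nonincreasing and the right-hand side is strictly increasing, so the root is unique. Finally, if the two sides of \eqref{eqK} vanish at the root, then $ab=cd$. \qed

{\footnotesize
\begin{thebibliography}{00}

\bibitem{AS} Armstrong S.N., Sirakov B.,
Nonexistence of positive supersolutions of elliptic equations via the maximum principle,
Comm. Partial Differential Equations 36 (2011), 2011-2047.

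\bibitem{BO} Brezis H., Oswald L.,
Remarks on sublinear elliptic equations,
Nonlinear Anal. 10 (1986), 55-64.

\bibitem{Damb} D'Ambrosio L.,
A new critical curve for a class of quasilinear elliptic systems,
Nonlinear Anal. 78 (2013), 62-78.

\bibitem{DLS} Delgado M., L\'opez-G\'omez J., Su\'arez A.,
On the symbiotic Lotka-Volterra model with diffusion and transport effects,
J. Differential Equations 160 (2000), 175-262.

\bibitem{Fa} Farina A.,
Symmetry of components, Liouville-type theorems and classification results for some nonlinear elliptic systems,
Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1307.6949.

\bibitem{GS} Gidas B., Spruck J.,
Global and local behavior of positive solutions of nonlinear elliptic equations,
Comm. Pure Appl. Math. 34 (1981), 525-598.

\bibitem{Lin} Lin F.-H.,
On the elliptic equation $D_i[a_{ij}(x)D_jU]-k(x)U+K(x)U^p=0$,
Proc. Amer. Math. Soc. 95 (1985), 219-226.

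\bibitem{Lou} Lou Y.,
Necessary and sufficient condition for the existence of positive solutions of certain cooperative system,
Nonlinear Anal. 26 (1996), 1079-1095.

\bibitem{MP} Mitidieri E., Pohozaev S.I.,
A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities,
Proc. Steklov Inst. Math. 234 (2001), 1-362.

\bibitem{MS} Montaru A., Sirakov B.,
Stationary states of reaction-diffusion and Schr\"odinger systems with inhomogeneous or controlled diffusion,
arXiv:1504.05791 (2015).

\bibitem{MSS} Montaru A., Sirakov B., Souplet Ph.,
Proportionality of components, Liouville theorems and a priori estimates for noncooperative elliptic systems,
Arch. Ration. Mech. Anal. 213 (2014), 129-169; arXiv:1312.1380.

\bibitem{QS} Quittner P., Souplet Ph.,
Symmetry of components for semilinear elliptic systems,
SIAM J. Math. Anal. 44 (2012), 2545-2559.

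\bibitem{QS2} Quittner P., Souplet Ph.,
Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance,
arXiv:2407.04154 (2024).

\end{thebibliography}
}
\end{document}
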